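\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\height}{height}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\title{Finite Groups, Smooth Invariants and Small Singular Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset GL(V)$ be a finite group, where $V$ has dimension $n\ge 2$ over a field of characteristic $p>0$. The Kemper--Malle conjecture, proved by Braun for $SL(V)$ and by Chen in general, tests the polynomiality of $S(V)^G$ on the pointwise stabilizers $G_U$ of the lines $U\subset V^*$. We strengthen it by passing from lines to subspaces of half the dimension.

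\begin{theorema}
$S(V)^G$ is a polynomial ring if and only if $G$ is generated by pseudo-reflections, $S(V)^G$ is Cohen--Macaulay, and $S(V)^{G_U}$ is a polynomial ring whenever $\dim U=\lfloor n/2\rfloor$.
\end{theorema}

This follows from a bound on the codimension of each generically Cohen--Macaulay component of the singular locus.
\end{abstract}
\maketitle

\section{\bf Introduction}
Let $F$ be a field with $\Char F=p>0$, let $\dim_FV=n\ge2$, and let $G\subset GL(V)$ be finite. We write $S(V)$ for the symmetric algebra and $G_U$ for the pointwise stabilizer of a subspace $U\subset V^*$.

\begin{question}
Which stabilizers $G_U$ must be examined in order to know that $S(V)^G$ is a polynomial ring?
\end{question}

By Serre \cite{Se}, polynomiality of $S(V)^G$ passes to every $S(V)^{G_U}$, and it forces $G$ to be generated by pseudo-reflections. The following converse was proved by Kemper and Malle \cite{KM} for irreducible $V$, and by Braun \cite[Theorem A]{Br2} for $G\subset SL(V)$.

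\begin{theorem} (Y. Chen \cite[Theorem 1.1]{Ch}).
If $G$ is generated by pseudo-reflections and $S(V)^{G_U}$ is a polynomial ring whenever $\dim U=1$, then $S(V)^G$ is a polynomial ring.
\end{theorem}

Chen derives it from the next result, which we shall use.

\begin{theorem} (Y. Chen \cite[Theorem 1.2]{Ch}).
If $G$ is generated by pseudo-reflections and a subgroup of index prime to $p$ has polynomial invariants, then so does $G$.
\end{theorem}

We shall also use the following, in the form recalled in \cite[Section 1]{Ch}.

\begin{theorem} (Chen--Nan \cite[Theorem 1.1]{CN}).
Let $F$ be algebraically closed. If $G$ contains no transvection and the stabilizer of every point of $V^*$ is generated by pseudo-reflections, then $S(V)^G$ is a polynomial ring.
\end{theorem}

The test on lines says nothing when $G$ fixes a nonzero vector of $V^*$. For $p$-groups there is a substitute.

\begin{theorem} (Braun \cite[Theorem B]{Br1}).
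Let $G$ be a $p$-group and $n\ge4$. If $S(V)^G$ is Cohen--Macaulay and $S(V)^{G_U}$ is a polynomial ring whenever $\dim U=2$, then $S(V)^G$ is a polynomial ring.
\end{theorem}

We show that the constants $1$ and $2$ can be replaced by about $n/2$.

\begin{theorema}
Let $G\subset GL(V)$ be finite. Then $S(V)^G$ is a polynomial ring if and only if:
\begin{enumerate}
\item $G$ is generated by pseudo-reflections;
\item $S(V)^G$ is Cohen--Macaulay;
\item $S(V)^{G_U}$ is a polynomial ring for all $U\subset V^*$ with $\dim_FU=\lfloor n/2\rfloor$.
\end{enumerate}
For a $p$-group with $n\ge4$, one may omit $(1)$ and use $\lceil n/2\rceil$ in $(3)$.
\end{theorema}

The condition on lines implies (3) by Serre's theorem, and (2) by \cite[Theorem 3.1]{Ke2}. So Theorem A contains \cite[Theorem A]{Br2}, \cite[Theorem 1.1]{Ch} and \cite[Theorem B]{Br1}. It is a consequence of a local statement.

\begin{theoremb}
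Let $F$ be algebraically closed, and let $G$ be a $p$-group or be generated by pseudo-reflections. Let $\mathfrak p$ be a minimal prime of the singular locus of $R=S(V)^G$, with $c=\height\mathfrak p\ge3$ and $d=\dim R/\mathfrak p$. If $R_{\mathfrak p}$ is Cohen--Macaulay, then:
\begin{enumerate}
\item $c\le d+1$, and $c\le d$ if $G$ is a $p$-group;
\item if $c\ge4$ or $G\subset SL(V)$, then $R_{\mathfrak p}$ is a complete intersection, and $c\le d$ provided $p\neq2$.
\end{enumerate}
\end{theoremb}

For comparison, the lower bound in \cite{Ch} for the dimension of the singular locus is $\dim(V^*)^P$, with $P$ a Sylow $p$-subgroup.

Theorem B reduces to the following situation. Put $Y=(V^*)^G$, $d=\dim Y$ and $c=n-d$. Call $G$ \emph{critical} if it is generated by pseudo-reflections, $c\ge3$, the ring $S(V)^G$ is Cohen--Macaulay but not polynomial, and $S(V)^{G_u}$ is polynomial for every $u\in V^*-Y$.

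\begin{theorem1}
Let $G$ be critical, and let $X\subset V^*/Y$ be a one-dimensional submodule. Then $S(V)^G$ is a complete intersection and $c\le d$, except possibly when $X$ is non-trivial, $c=3$ and $d\ge2$.
\end{theorem1}

\begin{theorem2}
Let $G$ be critical, and let $X\subset V^*/Y$ be an irreducible submodule with $\dim X\ge2$. Then $S(V)^G$ is a complete intersection and $c\le d+1$. If $p\ne2$, then $c\le d$.
\end{theorem2}

Both proofs begin by cutting $S(V)^G$ with invariants, following Braun \cite{Br1}, \cite[Theorem 1]{Br2}, who builds on Nakajima \cite{Na}. After a flat base change the resulting ring is a Hopf algebra, hence a complete intersection. We then fibre $\spec S(V)^G$ over an affine space, with fibres of dimension at most $d+1$, and compute a Chern class. Theorem 2 uses the classification of irreducible transvection groups; it is not needed for $p$-groups.

Section 5 shows that (2) cannot be dropped from Theorem A, and that no fixed codimension of $U$ suffices in (3). We do not know the optimal value of $\dim U$ for large $n$, nor whether (2) can be dropped when $G\subset SL(V)$.

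\section{\bf Theorem A}
We assume that $F$ is algebraically closed; this is justified at the end of the section. Put $L=V^*$ and $S=S(V)=F[L]$. Generators of graded rings are taken homogeneous. A \emph{root} of a pseudo-reflection $s$ is a vector $\alpha$ spanning $(s-1)L$. Writing $f(u+r\alpha)=\sum_j r^j\partial^{(j)}_\alpha f(u)$, we have
\begin{equation}\label{taylor}
sf=\sum_{j\ge0}\ell_s^{\,j}\,\partial_\alpha^{(j)}f\qquad(f\in S),
\end{equation}
where $\ell_s\in V$ is a suitable equation of the fixed hyperplane.

The extension $S^G\subset S^{G_u}$ is \'etale at the image of $u\in L$, and translation by $u$ preserves $S^{G_u}$. So $S^G$ is regular, Cohen--Macaulay or a complete intersection at the image of $u$ exactly when $S^{G_u}$ has that property (see \cite{Ke2}). We use this without comment, also for $G$-stable subrings generated by $p$-power powers of a basis of $V$.

Our first lemma is a modular form of Steinberg's theorem, proved in the spirit of \cite{Le}.

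\begin{Lemma}\label{pgroup}
Let $G$ be generated by pseudo-reflections, let $u\in L$, and let $G_u'$ be generated by the pseudo-reflections in $G_u$. Then $G_u/G_u'$ is a $p$-group.
\end{Lemma}

\textbf{Proof:}
Let $Z'$ be the image of $S\otimes_{S^G}S\to\Map(G,S)$, $f\otimes h\mapsto(g\mapsto g(f)h)$. It is a lattice of full rank for the action of $S$ on values. Let $Z=\bigoplus_{j\ge0}Z_j\subset\Map(G,S)$ be the intersection of its localizations at the height one primes of $S$.

Every $S^G$-linear endomorphism of the first factor acts on $Z$. This applies to $h\in G$, acting by right translation, to multiplication by $\ell\in V$, and to $(s-1)/\ell_s$. Writing $h$ as a product of pseudo-reflections gives $(h-1)Z_j\subset V\cdot Z_{j-1}$. Define $ev:Z\to\Map(G_u,F)$ by $ev(\phi)(g)=\phi(g)(u)$. Since $ev(\ell\cdot\phi)=\ell(u)ev(\phi)$, the group $G_u$ acts unipotently on $ev(Z)$.

Let $\epsilon$ be the characteristic function of $G'_u$, and $\delta$ the product of the $\ell_s$ with $\ell_s(u)\ne0$. A height one prime $\mathfrak q\not\ni\delta$ has its inertia group in $G'_u$. The cosets of this inertia group index the connected components of $\spec Z'_{\mathfrak q}$, so $\epsilon\in Z'_{\mathfrak q}$. Hence $\delta^k\epsilon\in Z$ for large $k$, and $ev(Z)$ contains the regular representation of $G_u/G_u'$. $\Box$

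The next lemma is a variant of the cohomological obstruction in \cite{Ke1}.

\begin{Lemma}\label{H1}
Let a finite group $A$ act faithfully on a graded polynomial ring $B$. Suppose that each local ring of $R=B^A$ is regular or has depth at least $3$. If a class in $H^1(A,B)$ vanishes on the Sylow $p$-subgroups of the inertia groups of all height one primes, then it is zero.
\end{Lemma}

\textbf{Proof:}
Consider $0\to B/R\to Z^1(A,B)\to H^1(A,B)\to0$, whose middle term is torsion free. If $\height\mathfrak p\ge2$, then $(B/R)_{\mathfrak p}$ has depth at least $2$: it is free if $R_{\mathfrak p}$ is regular, and otherwise the depth lemma applies. So the associated primes of $H^1(A,B)$ have height at most one. After strict henselization at such a prime, $B$ is induced from the inertia group, and the class vanishes by Shapiro's lemma. $\Box$

Below, $q$ and $q_i$ denote powers of $p$, and $\Delta f=f(u+u')$ is the usual coproduct.

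\begin{Lemma}\label{additive}
Let $P$ be a graded polynomial ring and $B\subset P[u_1,\dots,u_k]$ a finite extension of graded $P$-algebras, with $\deg u_i=1$. Suppose that $B$ is stable under translations by $F^k$, and that $B/P_+B\to F[u]$ is injective. Then, after a linear change of the $u_i$, we have $B=P[\phi_1,\dots,\phi_k]$, where $\phi_i$ is additive in $u$ and $\phi_i\equiv u_i^{q_i}\bmod P_+$. The $u_i$ can be chosen to include a basis of any given space of linear forms.
\end{Lemma}

\textbf{Proof:}
$B$ is a direct summand of the $P$-module $P[u]$. So $\Delta B$ lies in $(B\otimes P[u])\cap(P[u]\otimes B)=B\otimes_PB$.

Suppose first that $P=F$. Take a basis adapted to the given space and to the flag $\{u\mid u^{p^j}\in B\}$, $j\ge0$. It gives a subring $B'=F[u_1^{q_1},\dots,u_k^{q_k}]\subset B$ containing all additive elements of $B$. If $B\neq B'$, take $f\in B-B'$ of least degree, involving no monomial of $B'$. Then $\Delta f-f\otimes1-1\otimes f$ lies in $B'\otimes B'$ and involves no monomial of that ring. So $f$ is additive, a contradiction.

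In general apply this to $B/P_+B$. The projection of $P[u]$ onto $P[u_1^{q_1},\dots,u_k^{q_k}]$ along the other monomials commutes with $\Delta$. It is bijective on $B$ by Nakayama's lemma. Take for $\phi_i$ the preimage of $u_i^{q_i}$. $\Box$

\begin{Lemma}\label{hopf}
Let a finite group $A=H\rtimes A_1$ act on a graded polynomial ring $D[y_1,\dots,y_e]$, with $D$ polynomial. Suppose:
\begin{enumerate}
\item $H$ fixes $D$ pointwise and $(h-1)y_i\in D$ for $h\in H$;
\item $A_1$ preserves $D$, acts faithfully on it, and $P=D^{A_1}$ is polynomial;
\item $D[y]^{A_1}$ is generated over $P$ by polynomials which are additive in $y$ up to a constant term in $D$.
\end{enumerate}
If $D[y]^A$ is Cohen--Macaulay, then it is a complete intersection.
\end{Lemma}

Condition (3) holds in particular when $A_1$ fixes the $y_i$.

\textbf{Proof:}
Put $\mathcal O=D\otimes_PD[y]^{A_1}$ and $\mathcal R=D\otimes_PD[y]^A$. By flatness and Galois descent, $\mathcal R\subset\mathcal O\subset D[y]$, the $D$-module $\mathcal O/\mathcal R$ is torsion free, and over the fraction field $Q(D)$ the ring $\mathcal R$ becomes the Hopf algebra $Q(D)[y]^H$. The Cohen--Macaulay property makes $\mathcal R$ free over $D$.

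Let $\mathfrak q\subset D$ be a height one prime. By (3), $\Delta\mathcal O\subset(\mathcal O\otimes_D\mathcal O)_{\mathfrak q}$. The submodule $(\mathcal R\otimes_D\mathcal R)_{\mathfrak q}$ is saturated there, so it contains $\Delta\mathcal R$. Intersecting over $\mathfrak q$ and using freeness gives $\Delta\mathcal R\subset\mathcal R\otimes_D\mathcal R$. Thus $\mathcal R/D_+\mathcal R=D[y]^A/(P_+)$ is a connected graded commutative Hopf algebra. By Borel's theorem \cite[Theorem 7.11]{MM} it is a tensor product of algebras with one generator. It is therefore a complete intersection, and so is $D[y]^A$. $\Box$

In the next result, the weaker bound $c\le e+1$ is the familiar determinantal one (compare \cite{Do}).

\begin{Proposition}\label{chern}
Let $R=S^G$ be a complete intersection whose singular locus has as preimage a subspace $Y\subset L$ of codimension $c$. Suppose that there are graded polynomial rings $C$ and $B'=C[u_1,\dots,u_e]$ with $C\subset R\subset B'\subset S$. Then $c\le e$.
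\end{Proposition}

\textbf{Proof:}
Take a minimal presentation $R=C[T_1,\dots,T_{e+r}]/(f_1,\dots,f_r)$, so $r\ge1$. Let $a_1\le\dots\le a_{e+r}$ and $b_1\le\dots\le b_r$ be the degrees of the $T_i$ and $f_k$. The generators of $C$ have independent differentials at every point of $\spec B'$, hence at every point of $\spec R$. So $(\partial f_k/\partial T_i)$ has rank $r$ on the regular locus.

Suppose $c>e$, and choose $\mathbb P=\mathbb P^e\subset\mathbb P(L)$ disjoint from $\mathbb P(Y)$. The Jacobian matrix gives an exact sequence on $\mathbb P$,
\[
0\to\mathcal N\to\textstyle\bigoplus\mathcal O(a_i)\to\bigoplus\mathcal O(b_k)\to0 .
\]
We have $b_k>a_{k+e}$ for all $k$. Otherwise the first $k$ rows would involve at most $k+e-1$ columns, and would drop rank somewhere on $\mathbb P$.

Let $\mathcal V$ be the total space of $\bigoplus\mathcal O(\deg u_j)$, and let $\mathcal W$ be defined by the $f_k$ in the total space of $\bigoplus\mathcal O(a_i)$. On each standard chart of $\mathbb P$, the natural map $\pi:\mathcal V\to\mathcal W$ is a base change over $\spec C$ of $\spec B'\to\spec R$. The $u_j$ define a section $\sigma$ of $\mathcal V$. Along $\pi\sigma(\mathbb P)$ the scheme $\mathcal W$ is smooth, the normal bundle is $\mathcal N$, and $\pi$ is flat of degree $[B':R]$. Hence $c_e(\mathcal N)$ is the intersection number of $\sigma(\mathbb P)$ with $\pi^{-1}\pi\sigma(\mathbb P)$, a scheme of degree $[B':R]$ over $\mathbb P$. Computing this degree from Hilbert series gives
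\[
c_e(\mathcal N)=[B':R]\prod\deg u_j=\prod a_i\Big/\prod b_k .
\]
So the following number is zero, where $[h^e]$ denotes a coefficient:
\[
\Theta_e(a;b)=(-1)^e\Big([h^e]\frac{\prod(1+a_ih)}{\prod(1+b_kh)}-\frac{\prod a_i}{\prod b_k}\Big).
\]
If $a',b'$ arise from $a,b$ by deleting the last entries, then
\[
\Theta_e(a;b)=\Theta_e(a';b')+(b_r-a_{e+r})\Theta_{e-1}(a';b).
\]
Both terms inherit the inequalities above. Also $\Theta_e=0$ for $r=0$, and $\Theta_0=1-\prod a_k/b_k>0$ for $r\ge1$. By induction $\Theta_e(a;b)>0$, a contradiction. $\Box$

\medskip
\underline{Notation for critical groups}

Let $G$ be critical and $R=S^G$. Let $X=W/Y$ be an irreducible submodule of $L/Y$, of dimension $m$. Put $N=G_W$, $A=G/N\subset GL(W)$ and $B=S^N$. Then $B$ is a polynomial ring, stable under translations by $W$. Every pseudo-reflection outside $N$ has its root in $W$.

Let $E=B/I$ be the image of $B$ in $F[W]$. By Lemma \ref{additive}, $E$ is generated by $p$-power powers of a basis of $W^*$. So $I=(z_1,\dots,z_{c-m})$, where the $z_j$ are part of a minimal generating set of $B$. We order them by increasing degree. The following adapts \cite[Theorem 1]{Br2}.

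\begin{Proposition}\label{slice}
The $z_j$ can be chosen in $R$. For $k\le c-\max(m,2)$ we have $R/(z_1,\dots,z_k)=(B/(z_1,\dots,z_k))^A$. This ring is Cohen--Macaulay, and regular off the image of $Y$.
\end{Proposition}

\textbf{Proof:}
Suppose $z_1,\dots,z_k\in R$, and write $R_k,B_k$ for the two quotients. The ring $R_k$ is Cohen--Macaulay. Off the image of $Y$ the map $R\to B$ is faithfully flat, so $R_k$ is regular there, as $B_k$ is. Since $c-k\ge2$, $R_k$ is normal. The group $A$ acts freely at a general point of $\spec E\subset\spec B_k$, so $R_k\to B_k^A$ is finite and birational. Hence $R_k=B_k^A$.

If $k<c-m$, $\alpha\in W$ and $j>0$, then $\partial_\alpha^{(j)}z_{k+1}$ is an element of $I$ of smaller degree, so it lies in $(z_1,\dots,z_k)B$. By \eqref{taylor} and the freeness of $S$ over $B$, the class of $z_{k+1}$ in $B_k$ is $A$-invariant. So it lifts to $R$. $\Box$

\medskip
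\underline{The proof of Theorems B and A}

The component defined by $\mathfrak p$ is the image of a subspace $Y\subset L$ which is maximal subject to $S^{G_Y}$ not being polynomial. Thus $Y$ is the fixed space of $G_Y$, and $S^{G_Y}$ is Cohen--Macaulay and regular off $Y$. The quotient of $G_Y$ by the subgroup generated by its pseudo-reflections is a $p$-group, by assumption or by Lemma \ref{pgroup}. If it were non-trivial, a homomorphism from it onto $\mathbb F_p\subset S$ would contradict Lemma \ref{H1}. So $G_Y$ is critical, and Theorems 1 and 2 apply to it. If $G\subset SL(V)$, then $G_Y$ is generated by transvections, so its one-dimensional modules are trivial. For a $p$-group all irreducible modules are trivial. This proves Theorem B.

The conditions of Theorem A are necessary by Serre's theorem. That theorem also extends (3) to all larger $U$. Fixed spaces of subgroups are defined over the ground field, so (3), like (1), (2) and the conclusion, is unaffected by passing to the algebraic closure. For $n\le3$ sufficiency is Chen's theorem. For $n\ge4$, a component of the singular locus has $c=2$ or satisfies Theorem B. In either case $d\ge\lfloor n/2\rfloor$, and $d\ge\lceil n/2\rceil$ for a $p$-group. This contradicts (3). $\Box$

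\section{\bf Theorem 1}
Here $W=Y\oplus Fv$. The group $A$ acts on $X$ by a character of order $l$. Its kernel $A_p$ embeds in $Y$ by $a\mapsto av-v$. Put $\bar B=B/(z_1,\dots,z_{c-2})$ and $z=z_{c-1}$. By Proposition \ref{slice}, $R$ is a complete intersection once $\bar B^A$ is one. Translations by $W$ act on $\bar B$ and fix $z$.

\begin{Lemma}\label{two}
There is a basis $u_0,\dots,u_d$ of $W^*$ with $u_0(Y)=0$, such that $\bar B=F[z,y_0,\dots,y_d]$ with $y_i\equiv u_i^{q_i}\bmod z$. The invariants of translation by $Y$ are $\bar B^Y=F[z,\nu]$, with $\nu\equiv u_0^q\bmod z$. Moreover $(a-1)y_i\in F[z,\nu]$ for all $a\in A$.
\end{Lemma}

\textbf{Proof:}
Compose the coaction $\bar B\to\bar B\otimes F[W]$ with a graded retraction $\bar B\to F[z]$. The resulting map $\bar B\to F[z]\otimes F[W]$ commutes with translations and reduces modulo $z$ to $E\subset F[W]$. So it is injective, and Lemma \ref{additive} gives generators $y_i$ which translations change only by elements of $F[z]$. As $A$ fixes $z$ and commutes with translations by $Y$, we get $(a-1)y_i\in\bar B^Y$.

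The ring $\bar B^Y/z\bar B^Y$ is a translation stable graded subalgebra of $F[u_0]$. It contains the image of the $N$-norm of a linear form extending $u_0$. So it equals $F[u_0^q]$ for some $q\ge q_0$. $\Box$

\medskip
\underline{The proof of Theorem 1 in case $l=1$}

Let $s\notin N$ be a pseudo-reflection. Its hyperplane meets $\{z_1=\dots=z_{c-2}=0\}$ in dimension at least $d+1$, and meets $W$ in $Y$. So $s$ fixes a point of $\spec\bar B$ with $z\ne0$. If $q_i<q$, then $(s-1)y_i$ is a homogeneous element of $F[z]$ vanishing at that point. Hence $y_i$ is $A$-invariant. If $q_0=q$ we replace $y_0$ by $\nu$, which is invariant by \eqref{taylor}, since the roots now lie in $Y$. In either case $y_0$ is invariant.

The ring $D=F[z,y_0,\,y_i\ (q_i<q)]$ is fixed by $A$ and contains $\nu$. Lemma \ref{hopf}, with $H=A$, shows that $\bar B^A$ is a complete intersection. Lift $y_0$ to $\rho\in R$. Proposition \ref{chern}, with $C=F[z_1,\dots,z_{c-1},\rho]$ and $B'=B$, gives $c\le d$. $\Box$

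\medskip
\underline{The case $l>1$}

Choose $v$ so that $Fv$ is stable under a complement of $A_p$ in $A$. Every pseudo-reflection acting non-trivially on $X$ is conjugate to one with root $v$. The pseudo-reflections with root $v$ form a group together with $1$, so one of them, $s$, has an eigenvalue $\zeta$ of order $l$. Let $t_0=0$ be its hyperplane, with $t_0(v)=1$.

The transvections with root $v$ are the maps $u\mapsto u+\mu(u)v$, where $\mu$ runs over an $\mathbb F_p(\zeta)$-subspace $\Lambda_0\subset W^\perp$. Every $N$-conjugate of $s$ is conjugate to $s$ by one of these, so $Nt_0=t_0+\Lambda_0$. Put
\[
\Phi(T)=\prod_{\mu\in\Lambda_0}(T+\mu),\qquad t=\Phi(t_0),\qquad\kappa=\deg t .
\]
Then $t\in B\subset F[L/Fv][t]$ and $st=\zeta^{-1}t$. So we may take $y_0=\nu=t$ in Lemma \ref{two}.

Each $a\in A_p$ lifts to some $g\in G$ acting trivially on $L/W$. Then $gt_0=t_0+\mu$ with $\mu\in W^\perp$, and
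\[
at=t+\lambda(a),\qquad\lambda(a)=\Phi(\mu)\in B\cap S(W^\perp)\subset R .
\]
The map $\lambda$ is additive, and its image is an $\mathbb F_p(\zeta)$-space. Let $\mathcal M$ be the set of all $\mu\notin\Lambda_0$ arising in this way; it is a union of cosets of $\Lambda_0$. The group $\langle s,gsg^{-1}\rangle$ has a normal $p$-subgroup of index $l$, so its two generators are conjugate under that subgroup. Hence, for a given $\mu\in\mathcal M$, we may choose $g$ to fix $\{t_0=\mu=0\}$ pointwise.

Consider the condition
\begin{equation}\tag{P}
\mu\text{ divides }\Phi(\mu')\text{ for all }\mu,\mu'\in\mathcal M .
\end{equation}
The multiplicity of a factor $\mu$ of $\Phi(\mu')$ is $|\Lambda_0\cap F\mu|$. So (P) implies that all the $\lambda(a)$ are proportional over $F$.

\begin{Lemma}\label{fail}
If $(\mathrm P)$ fails, then some $a\in A_p$ with $\lambda(a)\ne0$ fixes all elements of $E$ of degree at most $l\kappa$.
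\end{Lemma}

\textbf{Proof:}
Suppose $\mu\nmid\Phi(\mu')$, and let $\Pi\supset W$ be the hyperplane $\mu=0$. Choose $g$ for $\mu$ as above, with image $a$. We show that $\phi=((a-1)f)|_\Pi$ vanishes for all $f\in B$ of degree at most $l\kappa$. We use induction on the degree and, within a degree, along a flag on whose factors $A_p$ acts trivially.

Since $a$ commutes with $A_p$ and with translations by $Y$, the induction hypothesis makes $\phi$ invariant under both. So $\phi\in F[\Pi/W][t]$ has degree at most $l$ in $t$, and is unchanged by the $l$ non-trivial substitutions $t\mapsto t+\zeta^i\Phi(\mu')|_\Pi$. Thus it does not involve $t$. It vanishes for $t_0=0$, so it is zero. $\Box$

\begin{Lemma}\label{prop}
Condition $(\mathrm P)$ holds if $c\ge4$ or $d\le1$.
\end{Lemma}

\textbf{Proof:}
The preceding constructions and Lemma \ref{fail} apply to any subgroup generated by pseudo-reflections and containing $s$. We first prove (P) for such a subgroup with polynomial invariants, keeping the same notation for it.

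Now $B$ is free over $R$. Let $\mathfrak a=\sum_a\lambda(a)B$. As the $\lambda(a)$ lie in $S(W^\perp)$, every associated prime of $B/\mathfrak a$ vanishes at the image of $v$, where $A$ acts freely. The class of $t^l$ in $B/\mathfrak a$ is $A$-invariant. So $t^l\otimes1-1\otimes t^l$ vanishes in the free $B/\mathfrak a$-module $(B\otimes_RB)/\mathfrak a$ at all associated primes, hence everywhere. By faithfully flat descent, $t^l-\sum_i\lambda(a_i)f_i\in R$ for some $f_i\in B$ of degree $(l-1)\kappa$. If (P) failed, then for $a$ as in Lemma \ref{fail} we would have
\[
(t+\lambda(a))^l-t^l=\sum_i\lambda(a_i)(a-1)f_i .
\]
The left side vanishes along $W$ to order exactly $\kappa$, and the right side to higher order. This is absurd.

Return to $G$. Let $c\ge4$ and $\mu,\mu'\in\mathcal M$. The pointwise stabilizer of $\{t_0=\mu=\mu'=0\}$ has polynomial invariants. It contains $s$ and the elements $g$ chosen for $\mu$ and $\mu'$, and its polynomial $\Phi$ divides that of $G$. So $\mu$ divides $\Phi(\mu')$.

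If $d=0$, then $\mathcal M$ is empty. Let $d=1$ and suppose that (P) fails. Then $E=F[t,y]$ with $\deg y>l\kappa$, by Lemma \ref{fail}. Take a nonzero $\mathbb F_p(\zeta)$-linear functional $\psi$ on $\lambda(A_p)$, with kernel of order $k$, and put $t'=\prod_{\theta\in\ker\psi}(t+\theta)$. For $a\in A_p$ we have $(a-1)t'=\psi(\lambda(a))\gamma$, with $0\ne\gamma\in R\cap I$.

The cocycle $a\mapsto((a-1)t'^{\,l})/\gamma$ on $A$ takes values in $B$. It vanishes on the images of transvections, since those outside $N$ have their roots in $Y$. By Lemma \ref{H1} it is the coboundary of some $f\in B$ of degree $(l-1)k\kappa$. In $E$ this reads
\[
(a-1)f=l\,\psi(\lambda(a))\,t^{(l-1)k}\qquad(a\in A_p).
\]
So $f(1,y)$ is non-constant, has degree less than $k$, and takes the same value at $k$ distinct points. This is a contradiction. $\Box$

\medskip
\underline{The proof of Theorem 1 in case $l>1$}

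By Lemma \ref{prop} we may assume $\lambda(a)=\beta(a)\gamma$, with $\beta(a)\in F$. Here $\gamma$ is a nonzero value of $\lambda$, or $\gamma=0$ if $\lambda=0$. If $\gamma\ne0$, then Lemma \ref{H1}, applied as above, gives $x\in B$ with $(a-1)x=((a-1)t^l)/\gamma$ for all $a\in A$. So $\rho=t^l-\gamma x$ lies in $R$. If $\gamma=0$, put $\rho=t^l$. The image $\bar\gamma$ of $\gamma$ in $\bar B$ lies in $F[z]$.

If $\bar\gamma=0$, take $D=F[z,t]$, $H=A_p$ and $A_1=\langle s\rangle$. After averaging $y_1,\dots,y_d$ over $A_1$, Lemma \ref{hopf} applies to $\bar B$.

If $\bar\gamma\ne0$, take $H=\ker\lambda$, an $s$-stable complement $\Lambda$ of $H$ in $A_p$, and $A_1=\Lambda\rtimes\langle s\rangle$. Let $D=F[z,t,x]$, where for the moment $x$ is an indeterminate on which $A_1$ acts by the formula above. The invariants $z$, $t^l-\bar\gamma x$ and $\prod_{a\in\Lambda}ax$ form a system of parameters of $D$ of colength $|A_1|$, so they generate $D^{A_1}$. An element $1\ne a\in\Lambda$ fixes no divisor pointwise: it moves $t$ where $z\neq 0$, and
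\begin{equation}\label{move}
(a-1)x\equiv l\beta(a)t^{l-1}\bmod z .
\end{equation}
So $H^1(A_1,D)=0$ by Lemma \ref{H1}, and we can subtract elements of $D$ from $y_1,\dots,y_d$ to make them $A_1$-invariant.

Now choose a minimal generating set of $\bar B$ from $z,t,x,y_1,\dots,y_d$, containing $z$ and $t$. It must contain $x$, for otherwise $\Lambda$ would act trivially on $E$, contrary to \eqref{move}. After renumbering, $\bar B=D[y_2,\dots,y_d]$, and Lemma \ref{hopf} applies again.

So $R$ is a complete intersection in both cases. Lift $s$-invariant generators of $E$ over $F[t]$ to $s$-invariant elements $y'_1,\dots,y'_d\in B$. Then $B^{\langle s\rangle}=C[y_1',\dots,y_d']$ with $C=F[z_1,\dots,z_{c-1},\rho]$. Proposition \ref{chern} gives $c\le d$. $\Box$

\section{\bf Theorem 2}
Now $m\ge2$. Let $H\subset\Hom(X,Y)$ be the kernel of the action of $A$ on $X$. We call an element of $A$ \emph{liftable} if it is the image of a pseudo-reflection of $G$.

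\begin{Lemma}\label{complement}
$A=H\rtimes A_1$, where $A_1$ is generated by liftable elements. The projection $\pi:A\to A_1$ sends a pseudo-reflection of $W$ to $1$ or to a pseudo-reflection with the same hyperplane.
\end{Lemma}

\textbf{Proof:}
By Wedderburn's theorems, $X^*=M_0\otimes_{\mathbb F_q}F$ for some $q$, where $\mathbb F_pA$ acts on $M_0$ as the full algebra of $\mathbb F_q$-endomorphisms. So $H=M_0\otimes Y'$ for an $\mathbb F_q$-subspace $Y'\subset Y$. Choose an $\mathbb F_q$-complement $Y''$ and a vector space splitting $W=X\oplus Y$. Then $A_1=A\cap((M_0\otimes Y'')\rtimes A/H)$ is a complement of $H$.

A pseudo-reflection in $A-H$ has the form $1+\ell\otimes(\alpha+y'+y'')$, with $\ell\in M_0$, with $\alpha\in X$ rational over $\mathbb F_q$, and with $y'\in Y'$, $y''\in Y''$. Its projection is $1+\ell\otimes(\alpha+y'')$. This is also its conjugate by $1-\ell'\otimes y'\in H$, where $\ell'\in M_0$ and $\ell'(\alpha)=1$. Both assertions follow. $\Box$

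Let $q_0$ be minimal with $x^{q_0}\in E$ for all $x\in X^*$. For a power $r<q_0$ of $p$, the submodule $\{u\in W^*\mid u^r\in E\}$ meets $X^*$ trivially, so $A$ fixes it pointwise. Thus the generators of $E$ of degree less than $q_0$ are $A$-invariant.

\begin{Lemma}\label{lift}
Let $A_2\subset A$ be generated by liftable elements whose roots span $X_2$. Suppose that $X_2+Y=W$, and that $B$ restricts onto the ring of $q_0$-th powers in $F[X_2]$. Then the kernel $J$ of this restriction has a minimal generating set $\mathbf w$ which consists of $A_2$-invariants and contains $z_1,\dots,z_{c-m}$.
\end{Lemma}

\textbf{Proof:}
We have $\spec B/J=X_2/\Gamma$, where $\Gamma$ is a Frobenius kernel of the vector group $X_2$. The module $J^i/J^{i+1}$ is the homogeneous bundle with fibre $M_i=S^i(J/B_+J)$. By Shapiro's lemma, $H^j(X_2,J^i/J^{i+1})=H^j(\Gamma,M_i)$.

By \eqref{taylor}, $A_2$ acts trivially on $M_1$. Since $X_2=[A_2,X_2]$, we have $\Gamma=[A_2,\Gamma]$, so $\Gamma$ acts trivially on $M_i$ as well. Thus $H^0=M_i$ is a trivial $A_2$-module. On the other hand $H^1=\Hom(\Gamma,\mathbb G_a)\otimes M_i$ is a sum of Frobenius twists of $X_2^*$, and has no nonzero $A_2$-fixed vector.

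It follows that $A_2$ acts unipotently on $(J/J^i)^{X_2}$, and that the connecting map from this space to $H^1(X_2,J^i/J^{i+1})$ is zero. So a basis of $M_1$ lifts successively to translation invariants modulo every $J^i$. For reasons of degree it lifts to $J^{X_2}$, which $A_2$ fixes by \eqref{taylor}. Finally, the $z_j$ are invariant and independent in $M_1$, so they can be exchanged into this generating set. $\Box$

Put $X_1=[A_1,W]$, so that $X_1+Y=W$. We use the classification of finite irreducible groups generated by transvections (\cite{Ka}, \cite{ZS}; see \cite[Theorem 1.5]{KM} and \cite[Remark 3.2]{Br2}). Those of dimension $m\ge2$ without a non-trivial normal $p'$-subgroup are among the following, in their natural representations:
\begin{itemize}
\item $SL_m(q)$ and $SU_m(q)$, with $m\ge3$;
\item $Sp_m(q)$ with $(m,q)\neq(2,2)$, and $O^\pm_m(q)$ with $m\ge4$, where $p=2$;
\item $S_r$ with $r=m+1$ or $m+2$, where $m\ge6$ and $p=2$.
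\end{itemize}
In each such group $T$ all transvections are conjugate. The normalizer of $T$ in $GL_m(F)$ is $F^*GL_m(q)$ or $F^*GU_m(q)$ in the first line, and $F^*T$ otherwise (see \cite{KL} for the classical groups).

\begin{Lemma}\label{cases}
One of the following holds:
\begin{enumerate}
\item[(a)] $X_1\cap Y=0$.
\item[(b)] $m\ge3$, and the roots of the transvections of $W$ in $A_1$ with any given hyperplane span a space meeting $Y$ trivially. Moreover, either $A_1$ contains no such transvection at all, or a Sylow $p$-subgroup of $A_1$ fixes a vector of $X_1-Y$, or $F[X_1]^{A_1}$ is polynomial.
\item[(c)] $A_1=Sp_m(q)$ on $X$, with $q\ge4$ even.
\end{enumerate}
\end{Lemma}

\textbf{Proof:}
If $A_1$ has a normal $p'$-subgroup $O\ne1$, then $W=Y\oplus[O,W]$ and (a) holds. Assume that it has none. An imprimitive irreducible pseudo-reflection group is monomial with non-trivial diagonal subgroup, so $A_1$ is primitive on $X$. By Clifford's theorem, any non-trivial normal subgroup generated by transvections is then irreducible, and so is on the list. If $m=2$, the elements of order $p$ generate such a subgroup, and we obtain (c).

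Let $m\ge3$, and let $T$ be generated by the elements of $A_1$ that are transvections of $W$. If $T=1$, then (b) holds. Otherwise $T$ is on the list, its index in $A_1$ is prime to $p$, and all its transvections on $X$ are transvections on $W$. Outside the first line of the list $A_1=T$, since $A_1$ contains no non-trivial scalar. Assume that (a) and (c) fail.

In $Sp_m(2)$, $O^\pm_m(q)$ and $S_r$, a hyperplane belongs to at most one transvection. In $SL_m(q)$ and $SU_m(q)$, the transvections with a given hyperplane form a product of root subgroups whose roots are independent in $X$. Each root subgroup has a single root line in $W$. This is clear for $q=2$. For $q>2$ the subgroup is centralized by a $p'$-element which scales its root in $X$ non-trivially, and the line is the corresponding eigenline in $W$. This proves the first assertion of (b).

In $SL_m(q)$, $SU_m(q)$ and $Sp_m(2)$, a Sylow subgroup centralizes a transvection, so it fixes its root. In $O_m^\pm(q)$, the stabilizer $q^{m-2}{:}\,O^\pm_{m-2}(q)$ of a nonzero singular vector has odd index. It is generated by transvections, and so fixes each lift of that vector to $X_1$, with two exceptions. These are $O_4^+(2)$, which is not generated by transvections, and $O_6^+(2)=S_8$.

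For $S_r$, the roots of the Coxeter generators exhibit $X_1$ as a quotient of the sum-zero hyperplane of $F^r$. As $\dim X_1>m$, it equals this hyperplane. The invariants are then generated by the elementary symmetric functions $e_2,\dots,e_r$. $\Box$

\medskip
\underline{The proof of Theorem 2 in cases (a) and (b)}

We first find a subspace $M$, with $X^*\subset M\subset(W^*)^H$, which restricts isomorphically to $X_1^*$ and whose $q_0$-th powers lie in $E$. In case (a) take $M=X^*$.

In case (b) let $\phi\in W^*$, and consider the cocycle $\xi(g)=\pi(g)\phi-\phi\in X^*$ on $A$. On the group of transvections of $A$ with a given hyperplane, $\xi$ is a coboundary: by Lemma \ref{complement} and (b), $\phi$ agrees with an element of $X^*$ on the roots of their projections. Since $m\ge3$, Lemma \ref{H1} applies to $E$, so $\xi^{q_0}$ is the coboundary of an element of $E$ of degree $q_0$. Generators of smaller degree are invariant, so we may take this element to be $\phi'^{\,q_0}$ with $\phi'\in W^*$. Then $H$ fixes $\phi'$, and $\phi'=\phi$ on $X_1$. Such forms $\phi'$ provide $M$.

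Hence $E=D[y]$, where $D$ is generated by the $q_0$-th powers of $M$, and the $y_i$ are powers of linear forms vanishing on $X_1$. The group $A_1$ fixes the $y_i$, while $H$ fixes $D$ and translates the $y_i$.

Setting $y=0$ retracts $E^A$ onto $P=D^{A_1}\cong F[X_1]^{A_1}$. A retract of a regular local ring is regular. So by Proposition \ref{slice}, the stabilizer in $A_1$ of each vector of $X_1-Y$ has polynomial invariants on $X_1$. It follows that $P$ is polynomial. Indeed, in case (a), or when a Sylow subgroup fixes a vector of $X_1-Y$, we apply \cite[Theorem 1.2]{Ch}. When $A_1$ contains no transvection we apply the Chen--Nan theorem.

By Lemma \ref{hopf}, $E^A$ and $R$ are complete intersections. Lift generators of $P$ to $\rho_1,\dots,\rho_k\in R$, where $k=\dim X_1\ge m$, and apply Lemma \ref{lift} to $A_1$. Then $\mathbf w,\rho_1,\dots,\rho_k$ is a system of parameters of $B$ of colength $|A_1|$, so it generates $B'=B^{A_1}$. Proposition \ref{chern}, with $C=F[z_1,\dots,z_{c-m},\rho_1,\dots,\rho_k]$, gives $c\le d$. $\Box$

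\medskip
\underline{The proof of Theorem 2 in case (c)}

Divide all degrees by $q_0$. The $q_0$-th powers of $X^*$ form a natural $Sp_m(q)$-module, with a symplectic basis $x_i,x_i'$. Put $Q=\sum x_ix_i'$, and define linear forms $\xi(g)$ by $\xi(g)^2=gQ+Q$. The first cohomology of the natural module is one-dimensional and spanned by $\xi$ (\cite{Po}, \cite{CPS}). So $E=F[x,x'][y_1,\dots,y_d]$, where the $y_i$ are powers of linear forms and
\[
gy_i=y_i+\epsilon_i\,\xi(g)^{\deg y_i}\qquad(g\in A_1).
\]
Here $\epsilon_i\in F$, and $\epsilon_i=0$ if $\deg y_i<1$.

\emph{The case $m\ge4$ does not occur.} Let $A'\subset A$ be the pointwise stabilizer of $\{x_1=x_2=0\}\subset W$. This subspace is larger than $Y$, so $E^{A'}$ is polynomial. The group $A'$ fixes $x_1,x_2$ and acts by $x_i'\mapsto x_i'+g_{i1}x_1+g_{i2}x_2$ for $i=1,2$, with $(g_{ij})$ symmetric over $\mathbb F_q$. Every such matrix arises from some $g\in A_1\cap A'$, and then $\xi(g)=g_{11}^{1/2}x_1+g_{22}^{1/2}x_2$.

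By Lemma \ref{additive}, $E^{A'}$ is generated over $F[x_1,x_2]$ by polynomials additive in the other variables, whose degrees are powers of $2$. The invariant $\sum_{i=1}^2(x_ix_i'^{\,q}+x_i^qx_i')$ is additive of degree $q+1$. So it equals $x_1f_1+x_2f_2$ with $f_1,f_2$ additive invariants. Then $f_1=x_1'^{\,q}+x_1^{q-1}x_1'+x_2h$, where $h$ is additive of degree $q-1$ and
\[
(g-1)h=g_{12}(x_1^{q-1}+x_2^{q-1}).
\]
For $g\in A_1\cap A'$ the left side has the form
\[
\sum_{r=1,2,4,\dots,q/2}\big(\alpha_r(g_{11}x_1+g_{12}x_2)^r+\beta_r(g_{12}x_1+g_{22}x_2)^r+\gamma_r\,\xi(g)^r\big),
\]
with coefficients in $F[x_1,x_2]$. The functions $g_{ij}^r$ with $i\le j$ are linearly independent, and $g_{ii}^{1/2}=g_{ii}^{q/2}$ is not the function $g_{ii}$, as $q\ge4$. The coefficients of $g_{11}$ and $g_{22}$ give $\alpha_1=\gamma_2x_1$ and $\beta_1=\gamma_2x_2$. So the coefficient of $g_{12}$ is $\alpha_1x_2+\beta_1x_1=0$, a contradiction.

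\emph{The case $m=2$.} Put $D=F[x_1,x_1']$. By Dickson's theorem $D^{A_1}$ is polynomial, with a generator $\omega$ of degree $q+1$. If $\deg y_i\ge2$, then $y_i+\epsilon_iQ^{(\deg y_i)/2}$ is $A_1$-invariant. After a linear change, at most one generator of degree one, say $y_1$, is not $A_1$-invariant. The invariants of $D[y_1]$ are generated by $y_1^2+\epsilon_1^2Q$ and elements of $D+Dy_1$. So Lemma \ref{hopf} applies, and $R$ is a complete intersection.

Let $A_2\subset A_1=SL_2(q)$ be dihedral of order $2(q+1)$. It is generated by two liftable involutions, whose roots span a complement of $Y$. Apply Lemma \ref{lift} to $A_2$. Lift an eigenvector in $Fx_1+Fx_1'$ of the cyclic subgroup of order $q+1$ to an eigenvector $f\in B$, and let $f'$ be its image under an involution of $A_2$. Then $B=F[\mathbf w,f,f']$ and
\[
B'=B^{A_2}=F[\mathbf w,\ ff',\ f^{q+1}+f'^{\,q+1}].
\]
As $q+1$ is odd, a lift $\rho\in R$ of $\omega$ can replace the last generator. Proposition \ref{chern}, with $C=F[z_1,\dots,z_{c-2},\rho]$, gives $c\le d+1$. $\Box$

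\section{\bf Singular loci of large codimension}

\begin{Example}
Condition (2) of Theorem A is needed. Let $p\ge5$, and let $G=S_p$ act on $V^*=F^p/F(1,\dots,1)$. A permutation that changes a vector of $F^p$ by a nonzero multiple of $(1,\dots,1)$ is a $p$-cycle, and its fixed space in $V^*$ is a line. So for $\dim U\ge2$, the group $G_U$ is a proper Young subgroup. It is a pseudo-reflection group of order prime to $p$, so $S(V)^{G_U}$ is polynomial. But the stabilizer of $(1,2,\dots,p)$ has order $p$ and contains no pseudo-reflection, so $S(V)^G$ is not polynomial.
\end{Example}

\begin{Example}
The codimension $c$ in Theorem B is unbounded, for every $p$. Let $c\ge3$. For $a\in\mathbb F_p^{c-1}$ put $\ell_a=x_0+\sum a_ix_i$. For each affine hyperplane $\Pi\subset\mathbb F_p^{c-1}$ take a variable $y_\Pi$, and let $\Lambda_\Pi$ be the $\mathbb F_p$-span of $\{\ell_a\mid a\in\Pi\}$. The group $\tilde G=\bigoplus\Lambda_\Pi$ acts on $F[x,y]$ by $y_\Pi\mapsto y_\Pi+\lambda_\Pi$.

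Let $\chi$ denote the coefficient of $x_0$, and let $G\subset\tilde G$ be defined by $\sum\chi(\lambda_\Pi)=0$. It is generated by transvections, namely the elements of $\Lambda_\Pi\cap\ker\chi$ and the pairs $(\ell_a,-\ell_a)\in\Lambda_\Pi\oplus\Lambda_{\Pi'}$ with $a\in\Pi\cap\Pi'$. Put
\[
f=\prod_a\ell_a,\quad f_\Pi=\prod_{a\in\Pi}\ell_a,\quad u_\Pi=\prod_{\lambda\in\Lambda_\Pi\cap\ker\chi}(y_\Pi+\lambda),\quad N_\Pi=u_\Pi^p-f_\Pi^{p-1}u_\Pi .
\]
Then $F[x,y]^{\tilde G}=F[x,N]$, and $\tilde G$ acts by $u_\Pi\mapsto u_\Pi+\chi(\lambda_\Pi)f_\Pi$. So $w=\sum(f/f_\Pi)u_\Pi$ has stabilizer $G$, and
\[
w^p-f^{p-1}w=\sum_\Pi(f/f_\Pi)^pN_\Pi .
\]
For $x\neq0$, the set $\{a\mid\ell_a(x)=0\}$ lies in some $\Pi$, and then $f/f_\Pi$ does not vanish at $x$. So this hypersurface is singular exactly along $x=0$. It is therefore normal, and equals $F[x,y]^G$. Thus $F[x,y]^G$ is Cohen--Macaulay and not polynomial, although $G_U$ has polynomial invariants for every $U$ of codimension less than $c$.
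\end{Example}

\begin{thebibliography}{CPS}
\bibitem[Br1]{Br1} A. Braun, \emph{$p$-groups and the polynomial ring of invariants question}, arXiv:2011.12914.
\bibitem[Br2]{Br2} A. Braun, \emph{Finite groups, smooth invariants and isolated quotient singularities}, arXiv:2308.15593.
\bibitem[Ch]{Ch} Y. Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.
\bibitem[CN]{CN} Y. Chen, J. Nan, \emph{The transvection free groups with polynomial rings of invariants} (2017); cited as [CN17] in \cite{Ch}.
\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, \emph{Cohomology of finite groups of Lie type, I}, Publ. Math. IH\'ES 45 (1975).
\bibitem[Do]{Do} I. Dolgachev, \emph{On the purity of the degeneration loci of families of curves}, Invent. Math. 8 (1969).
\bibitem[Ka]{Ka} W. M. Kantor, \emph{Subgroups of classical groups generated by long root elements}, Trans. Amer. Math. Soc. 248 (1979).
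\bibitem[Ke1]{Ke1} G. Kemper, \emph{On the Cohen--Macaulay property of modular invariant rings}, J. Algebra 215 (1999).
\bibitem[Ke2]{Ke2} G. Kemper, \emph{Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J. Reine Angew. Math. 547 (2002).
\bibitem[KM]{KM} G. Kemper, G. Malle, \emph{The finite irreducible linear groups with polynomial ring of invariants}, Transform. Groups 2 (1997).
\bibitem[KL]{KL} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.
\bibitem[Le]{Le} G. I. Lehrer, \emph{A new proof of Steinberg's fixed-point theorem}, Int. Math. Res. Not. (2004).
\bibitem[MM]{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem[Na]{Na} H. Nakajima, \emph{Regular rings of invariants of unipotent groups}, J. Algebra 85 (1983).
\bibitem[Po]{Po} H. Pollatsek, \emph{First cohomology groups of some linear groups over fields of characteristic two}, Illinois J. Math. 15 (1971).
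\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp. 8.
\bibitem[ZS]{ZS} A. E. Zalesskii, V. N. Serezhkin, \emph{Linear groups generated by transvections}, Math. USSR Izv. 10 (1976).
\end{thebibliography}
\end{document}
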